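\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[style=definition,sibling=theorem]{definition}
\declaretheorem[style=remark,sibling=theorem]{remark}
\declaretheorem[style=definition,numbered=no,title={Running Example}]{example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\term}[1]{\textit{\textbf{#1}}}

\begin{document}
\title{A short proof of the embedding theorem for end-periodic mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smith proved that every end-periodic mapping class of an infinite graph with finitely many ends has a representative whose mapping torus embeds, by a $\pi_1$-injective and flow-preserving map, in the mapping torus of a homotopy equivalence of a finite graph. We give a short, self-contained proof. The mapping torus is squeezed along its own flowlines into a finite subcomplex, which is then completed to a finite mapping torus by an explicit formula. The argument applies to every end-periodic homotopy equivalence, with no change of representative, and the embedded fundamental group is a retract.
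\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Far from a compact core, an end-periodic map moves points steadily in from some ends of a space and out toward the others. For homeomorphisms of infinite-type surfaces the notion goes back to Handel and Miller; see \cite{CCF} for the theory. The mapping torus of such a homeomorphism is the interior of a compact 3-manifold \cite{Fenley}, and Landry--Minsky--Taylor \cite{LMT} use a doubling construction to place it inside a closed fibered manifold.

End-periodic maps of graphs were defined by Meadow-MacLeod \cite{MM} and studied further by He--Wu \cite{HW}. Smith \cite{Smith} examined their mapping tori and proved an embedding theorem, stated below as Corollary~\ref{cor:smith}. That proof, the only earlier one we know of, is modeled on doubling. It compactifies and cellulates the mapping torus, constructs an end-periodic homotopy inverse, and changes the representative so that two compactified mapping tori can be glued along their boundaries. It then finds a cross-section in the glued complex, and finishes with Stallings folds and Bass--Serre theory. We give a proof that needs none of these steps.

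\subsection{Main findings}
Write $Z_g$ for the mapping torus of a graph map $g$.

\begin{restatable}{theorem}{maintheorem}\label{thm:main}
Let $\Gamma$ be an infinite connected graph with finitely many ends, and let $g\colon\Gamma\to\Gamma$ be an end-periodic homotopy equivalence. There are a finite graph $\Theta$, a homotopy equivalence $f\colon\Theta\to\Theta$, and a flow-preserving embedding $\iota\colon Z_g\to Z_f$ such that $\iota_*\colon\pi_1(Z_g)\to\pi_1(Z_f)$ has a left inverse.
\end{restatable}

A mapping class of $\Gamma$ is a proper homotopy class of proper homotopy equivalences \cite{AKB}, and it is called end-periodic if it contains an end-periodic map. Theorem~\ref{thm:main} applies to any such map, so it contains Smith's theorem.

\begin{corollary}[{\cite[Section 4.1]{Smith}}]\label{cor:smith}
Every end-periodic mapping class of an infinite connected graph with finitely many ends has an end-periodic representative $g$ whose mapping torus admits a $\pi_1$-injective, flow-preserving embedding in the mapping torus of a homotopy equivalence of a finite graph.
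\end{corollary}

The proof has two independent halves. The first uses only that $g$ is end-periodic. Near infinity the semiflow on $Z_g$ is a product, so $Z_g$ can be squeezed along flowlines into a finite subcomplex $X$ of itself (Proposition~\ref{prop:squeeze}). The second uses only that $g$ is a homotopy equivalence. The complex $X$ depends on the restriction of $g$ to a finite subgraph, and we extend this restriction to a homotopy equivalence $f$ of a finite graph (Lemma~\ref{lem:extend}). Then $X$ is also a subcomplex of $Z_f$, and the left inverse can be written down on generators.

Both halves have precedents. The product structure near infinity underlies the compactifications in \cite{Fenley,Smith}, and Lemma~\ref{lem:sequences} is a coarse form of Smith's block decomposition. Extending a partially defined map is the strategy of Chong--Wise \cite{CW} for injective endomorphisms of free groups. The closest algebraic result is Linton's theorem that every finitely generated free-by-cyclic group is a retract of a (finitely generated free)-by-cyclic group \cite[Theorem 1.2]{Linton}, where the suggestion to obtain a retract is credited to Minasyan. Linton refines the machinery of Feighn--Handel \cite{FH} to split the free kernel into one finitely generated factor and a bi-infinite sequence of factors shifted by the monodromy. Our formula \eqref{eq:phi} follows that picture, with the shift realized by conjugation, and we claim no novelty for this piece of algebra. What we add is that it applies directly to a finite piece of $Z_g$, with no structure theorem, and that squeezing turns it into an embedding of spaces. No result of these papers is used to prove Theorem~\ref{thm:main}.

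\subsection{Consequences and further questions}
The embedding $\iota$ extends to Smith's compactified mapping torus (Remark~\ref{rmk:compactification}). Lemma~\ref{lem:extend} also gives a quick route to the retraction statement in Linton's theorem (Remark~\ref{rmk:linton}).

Smith's gluing carries information beyond Corollary~\ref{cor:smith}: the embedded mapping torus is open in $Z_f$, and its complement is a second compactified mapping torus. We make no such claim for $\iota$. Also, our $f$ fixes a free generator, so it says nothing about the question in \cite{Linton} of when the larger monodromy can be made fully irreducible.

\section{End-periodic graph maps}

\subsection{Graphs, ends, and end-periodicity}
A \term{graph} is a locally finite 1-complex, and its \term{cells} are its vertices and open edges. A \term{graph map} is a continuous map taking vertices to vertices and edges to edge paths, possibly constant. A set is \term{bounded} if its closure is compact. Throughout, $\Gamma$ is an infinite connected graph with finitely many ends. We use the definition of \cite[Definition 2.1]{Smith}.

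\begin{definition}
A graph map $g\colon\Gamma\to\Gamma$ is \term{end-periodic} if there are an integer $p>0$ and an open neighborhood $U_E$ of each end $E$ with the following properties.
\begin{enumerate}
\item On the largest subgraph $\Gamma'$ contained in $\bigcup_E U_E$, the map $g$ is a homeomorphism onto its image and takes edges to edges.
\item For each $E$, either the images $U_E^n\coloneqq g^{pn}(U_E)$ or the preimages $U_E^n\coloneqq g^{-pn}(U_E)$, for $n\ge0$, form a decreasing neighborhood basis of $E$. The end is \term{attracting} in the first case and \term{repelling} in the second.
\end{enumerate}
\end{definition}

For each $n$, the complement of $\bigcup_E U_E^n$ is compact. For large $n$, the sets $U_E^n$ are pairwise disjoint and miss any given compact set. In particular, $\Gamma'$ contains all but finitely many cells, so (1) implies that $g$ is proper.

\begin{example}
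Let $\Gamma$ be the real line with a loop $z_n$ attached at each integer $n$, and let $g$ be the unit translation. One end is attracting and the other is repelling.
\end{example}

\subsection{Height functions induced by end-periodic maps}
Fix an end-periodic map $g$. Call a sequence of distinct cells $\sigma_0,\sigma_1,\dots$ of $\Gamma'$ \term{forward} if $g(\sigma_n)=\sigma_{n+1}$ for all $n$, and \term{backward} if $g(\sigma_{n+1})=\sigma_n$ for all $n$.

\begin{lemma}\label{lem:sequences}
All but finitely many cells of $\Gamma$ can be arranged in finitely many disjoint sequences, each forward or backward.
\end{lemma}

\begin{proof}
Form a directed graph on the set of cells of $\Gamma$ by drawing an arrow from each cell $\sigma$ of $\Gamma'$ to $g(\sigma)$. Each cell has at most one incoming and one outgoing arrow, so each component is finite, a ray, or a line. It suffices to show that there are finitely many components: we then cut each line into two rays and discard finitely many cells.

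Since $g$ is proper, we can choose $m$ so that the sets $U_E^m$ are disjoint and $g^i(U_E^m)\subseteq\Gamma'$ for $0\le i<p$. For $x\in U_E^m$, the cells containing $x$ and $g^p(x)$ then lie in one component. Suppose $x\in U_E^n-U_E^{n+1}$ with $n>m$. There is a point $y\in U_E^{n-1}-U_E^n$ with $g^p(y)=x$ if $E$ is attracting, and with $g^p(x)=y$ if $E$ is repelling. Repeating this step, we see that every component contains a cell meeting the compact set $\Gamma-\bigcup_E U_E^{m+1}$. There are only finitely many such cells.
\end{proof}

\begin{lemma}\label{lem:height}
There are a proper continuous function $h\colon\Gamma\to\RR$ and a compact set $K\subseteq\Gamma$ such that every $x\notin K$ satisfies $h(g(x))=h(x)+1$ and has exactly one preimage under $g$.
\end{lemma}

\begin{proof}
In each sequence of vertices from Lemma~\ref{lem:sequences}, put $h(\sigma_n)=n$ if the sequence is forward and $h(\sigma_n)=-n$ if it is backward. Put $h=0$ on the remaining vertices. The equation $h\circ g=h+1$ holds at all but finitely many vertices. After shortening the sequences of edges, we may assume it holds at both endpoints of each of their terms. Extend $h$ continuously over the first edge of each sequence and over the edges in no sequence. The equation $h\circ g=h+1$ then determines $h$ along each sequence, consistently with its values at vertices, and it holds outside finitely many cells. Since $h(\sigma_n)=h(\sigma_0)\pm n$, the function $h$ is proper.

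Every term $\sigma_n$ with $n\ge1$ is the image of a cell of $\Gamma'$. So every point outside a compact set has exactly one preimage in $\Gamma'$, and it has no other preimage if it also avoids the bounded set $g(\Gamma-\Gamma')$.
\end{proof}

\section{End-periodic mapping tori}

\subsection{The mapping torus of a graph map}
The \term{mapping torus} $Z_f$ of a graph map $f\colon\Xi\to\Xi$ is the quotient of $\Xi\times[0,1]$ by the relation $(x,1)\sim(f(x),0)$. It is a 2-complex containing $\Xi=\Xi\times\{0\}$, and it is locally finite when $f$ is proper. Increasing the second coordinate at unit speed defines the \term{suspension semiflow} $\psi_f^t$, $t\ge0$.

An embedding $\iota\colon Z_g\to Z_f$ is \term{flow-preserving} if it carries flowlines into flowlines and respects their direction. That is, for each $z$ there is a continuous, strictly increasing function $\lambda_z\colon[0,\infty)\to[0,\infty)$ with $\lambda_z(0)=0$ and
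\[
\iota(\psi_g^t(z))=\psi_f^{\lambda_z(t)}(\iota(z))\qquad\text{for all }t\ge0.
\]
This is the sense in which Smith's embedding preserves the flow: there too, time is reparameterized so that escaping rays have finite length \cite[Section 3.5]{Smith}.

Suppose $\Xi$ is connected. Choose a vertex $b$ and an edge path $\gamma$ from $b$ to $f(b)$, and define $f_*$ on $\pi_1(\Xi,b)$ by $f_*[w]=[\gamma\cdot f(w)\cdot\gamma^{-1}]$. Let $\tau$ be the loop that follows $\gamma$ and returns to $b$ along $\{b\}\times[0,1]$. Van Kampen's theorem gives
\begin{equation}\label{eq:presentation}
\pi_1(Z_f,b)=\bigl\langle\,\pi_1(\Xi,b),\ \tau \bigm| \tau w\tau^{-1}=f_*(w)\text{ for }w\in\pi_1(\Xi,b)\,\bigr\rangle.
\end{equation}

\subsection{Squeezing along flowlines}

\begin{proposition}\label{prop:squeeze}
Let $g\colon\Gamma\to\Gamma$ be end-periodic, and let $b$ be a vertex. There is a flow-preserving embedding $c\colon Z_g\to Z_g$ that has bounded image and is homotopic to the identity rel $b$.
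\end{proposition}

\begin{proof}
Take $h$ and $K$ from Lemma~\ref{lem:height}, with $b\in K$, and let $C\subseteq Z_g$ be the image of $K\times[0,1]$. The formula
\[
H(x,s)\coloneqq(1-s)\,h(x)+s\,h(g(x))
\]
defines a continuous function on $Z_g$. It equals $h(x)+s$ for $x\notin K$, so it is proper. On the open set $Z_g-C$, Lemma~\ref{lem:height} shows that
\begin{enumerate}
\item[(a)] $H$ increases at unit speed along flowlines, and
\item[(b)] flowlines neither begin nor merge: each point can be flowed backward in exactly one way for as long as it stays in $Z_g-C$.
\end{enumerate}
Fix $M>\max_C|H|$, and put
\[
Z_+\coloneqq\{H\ge M\},\qquad Z_-\coloneqq\{H\le-M\},\qquad \Sigma_\pm\coloneqq H^{-1}(\pm M).
\]
By (a) and (b), $Z_+$ is a disjoint union of forward rays, one starting at each point of $\Sigma_+$. Likewise $Z_-$ is a disjoint union of backward rays, one ending at each point of $\Sigma_-$. Thus the continuous maps
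\begin{align*}
\Sigma_+\times[0,\infty)&\to Z_+, & (y,t)&\mapsto\psi_g^t(y),\\
Z_-&\to\Sigma_-\times(-\infty,0], & z&\mapsto\bigl(\psi_g^{-M-H(z)}(z),\ H(z)+M\bigr)
\end{align*}
are bijections. They are proper because $H$ is, and the spaces are locally compact and Hausdorff, so they are homeomorphisms. In the resulting coordinates $(y,t)$ on $Z_\pm$, the semiflow increases $t$.

Let $c$ be the identity on $\{|H|\le M\}$, and on $Z_\pm$ put
\[
c(y,t)\coloneqq\Bigl(y,\ \frac{t}{1+|t|}\Bigr).
\]
Then $c$ is a homeomorphism onto the bounded set $\{|H|<M+1\}$. Linear interpolation in $t$ gives a homotopy to the identity rel $b$. By (a), a flowline can neither re-enter $Z_-$ nor leave $Z_+$. The map $c$ reparameterizes its parts in $Z_\pm$ increasingly and fixes the part between them, so $c$ is flow-preserving.
\end{proof}

\begin{remark}\label{rmk:compactification}
Adjoining $\Sigma_\pm\times\{\pm\infty\}$ to $Z_\pm$ gives each escaping ray an ideal endpoint, and produces the compactified mapping torus $W_g$ of \cite[Section 3.3]{Smith}. The formula for $c$ extends to a homeomorphism from $W_g$ onto $\{|H|\le M+1\}$, the closure of $c(Z_g)$. Hence the embedding $\iota$ constructed below extends to an embedding of $W_g$.
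\end{remark}

\section{End-periodic homotopy equivalences}

\subsection{Embeddings of mapping tori}
Let $g\colon\Gamma\to\Gamma$ be a graph map, and let $D\subseteq\Delta$ be finite connected subgraphs of $\Gamma$ with $g(D)\subseteq\Delta$. Let $X\subseteq Z_g$ be the union of $\Delta$ and the image of $D\times[0,1]$. This finite complex depends only on $\Delta$ and $g|_D$. So if $\Theta$ is a graph containing $\Delta$, and $f\colon\Theta\to\Theta$ is a graph map that agrees with $g$ on $D$, then $X$ is also a subcomplex of $Z_f$. Write $i\colon X\to Z_g$ and $j\colon X\to Z_f$ for the inclusions, and fix a vertex $b\in D$.

\begin{lemma}\label{lem:extend}
If $g$ is a homotopy equivalence, then there are a finite connected graph $\Theta\supseteq\Delta$, a homotopy equivalence $f\colon\Theta\to\Theta$ that is a graph map agreeing with $g$ on $D$, and a homomorphism $r\colon\pi_1(Z_f,b)\to\pi_1(Z_g,b)$ such that $r\circ j_*=i_*$.
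\end{lemma}

We first deduce the theorem, and then prove the lemma.

\maintheorem*

\begin{proof}
Fix a vertex $b$, and take $c$ from Proposition~\ref{prop:squeeze}. Since $c(Z_g)$ is bounded, it lies in the image of $D\times[0,1]$ for some finite connected subgraph $D$ containing $b$. Choose a finite connected subgraph $\Delta\supseteq D\cup g(D)$, and apply Lemma~\ref{lem:extend}. View $c$ as a map into $X$, and put
\[
\iota\coloneqq j\circ c\colon Z_g\to Z_f.
\]
This is a composition of embeddings. Since $f=g$ on $D$, every flow segment of $Z_g$ contained in $X$ is also a flow segment of $Z_f$, so $\iota$ is flow-preserving. Finally, $i\circ c$ is homotopic to the identity rel $b$, so
\[
r\circ\iota_*=r\circ j_*\circ c_*=i_*\circ c_*=\id.\qedhere
\]
\end{proof}

\subsection{Finding the finite graph map}

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
All fundamental groups are based at $b$. Choose an edge path $\gamma$ in $\Delta$ from $b$ to $g(b)$, and use it to define $g_*$, $f_*$, and $\tau$ as in \eqref{eq:presentation}. Extend a maximal tree of $D$ to a maximal tree $T$ of $\Delta$. With $A\coloneqq\pi_1(D)$ and $F\coloneqq\pi_1(\Delta)$, we have
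\[
F=A*\langle x_1,\dots,x_k\rangle,
\]
where the $x_\ell$ correspond to the edges of $\Delta$ outside $D\cup T$.

Since $g_*$ is an automorphism of $\pi_1(\Gamma)$, the subgroup $g_*(A)\le F$ is a free factor of $\pi_1(\Gamma)$. It is therefore a free factor of $F$. (Represent it by a subgraph of a rose, and lift that subgraph to the cover corresponding to $F$.) A complementary factor in $F$ has rank $k$, so $g_*|_A$ extends to an automorphism $\alpha$ of $F$.

Form $\Theta$ by attaching $k+1$ loops $y_1,\dots,y_k,u$ to $\Delta$ at $b$. Define an endomorphism $\varphi$ of $\pi_1(\Theta)=F*\langle y_1,\dots,y_k,u\rangle$ by
\begin{equation}\label{eq:phi}
\varphi|_A=\alpha|_A,\qquad
\varphi(x_\ell)=\alpha(x_\ell)\,y_\ell,\qquad
\varphi(y_\ell)=u\,y_\ell\,u^{-1},\qquad
\varphi(u)=u.
\end{equation}
It is an automorphism, because it differs from $\alpha*\id$ by Nielsen moves.

Put $f=g$ on $D$, and extend $f$ over $D\cup T$ by first collapsing each tree of $T-D$ to the vertex at which it meets $D$. Each remaining edge of $\Theta$ corresponds to one of the generators $x_\ell,y_\ell,u$. We choose an edge path as its image so that $f_*$ has the value prescribed by \eqref{eq:phi} on that generator. Then $f_*=\varphi$, so $f$ is a homotopy equivalence.

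Now define $r$ on the generators of $\pi_1(Z_f)$ by
\[
r|_F=\id,\qquad r(\tau)=r(u)=\tau,\qquad r(y_\ell)=\alpha(x_\ell)^{-1}g_*(x_\ell).
\]
By \eqref{eq:presentation}, we must check that $\tau\,r(w)\,\tau^{-1}=r(\varphi(w))$ in $\pi_1(Z_g)$ as $w$ ranges over generators of $\pi_1(\Theta)$. For $w\in A$ and for $w=x_\ell$, both sides equal $g_*(w)$. For $w=y_\ell$ and for $w=u$, the equation holds because $\varphi(w)=uwu^{-1}$ and $r(u)=\tau$. So $r$ is a homomorphism.

Since $D$ is connected, van Kampen's theorem shows that $F$ and $\tau$ generate $\pi_1(X)$. The maps $r\circ j_*$ and $i_*$ agree on these, so they are equal.
\end{proof}

\begin{example}
Let $D$ and $\Delta$ be the parts of $\Gamma$ lying over $[-m,m]$ and $[-m,m+1]$. We can take $\alpha$ to permute $z_{-m},\dots,z_{m+1}$ cyclically. In the mapping torus of $\alpha$ alone, $\tau^{2m+2}$ commutes with $z_0$, whereas $\pi_1(Z_g)$ is free on $\tau$ and $z_0$. Formula \eqref{eq:phi} removes this relation by sending $z_{m+1}$ to $z_{-m}y_1$. The conjugates $u^ny_1u^{-n}$ then supply a new free generator at each later step.
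\end{example}

\begin{remark}\label{rmk:linton}
The proof of Lemma~\ref{lem:extend} works for any connected 1-complex $\Gamma$. A finitely generated free-by-$\ZZ$ group $G$ is $\pi_1(Z_g)$ for a homotopy equivalence $g$ of a possibly infinite rose. Feighn and Handel \cite{FH} proved that such a $G$ is finitely presented, so some map from a finite 2-complex to $Z_g$ induces an isomorphism on $\pi_1$. Using this map in place of $c$ shows that $G$ is a retract of $\pi_1(Z_f)$. This recovers Linton's solution \cite{Linton} of the conjecture of Chong--Wise \cite[Conjecture 1.2]{CW}, though not the relative hyperbolicity that Linton also proves.
\end{remark}

\end{document}
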